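\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Zn}{\mathbf Z_n}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\lm}{\underline m_n}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large\bf On the optimal large deviation rate for inference on the mean of a
Galton-Watson process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
From the generation sizes $Z_0,\dots,Z_n$ of a Galton-Watson process we test whether
its offspring mean is at most $m_0$, assuming nothing else about the offspring law.
For every true law with finite mean $m>\max(1,m_0)$, the smallest attainable P-value
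on the survival event is $\exp(-D_n+o(n^2))$. Here
$D_n=\sum_{j<n}(j\log m-h(\lfloor m^j\rfloor))$, and $h(k)$ is the Shannon entropy of
a sum of $k$ offspring numbers. A single test attains this rate for all laws. In the
domain of attraction of an $\alpha$-stable law, $1<\alpha\le2$, we get
$D_n\sim\frac{\alpha-1}{2\alpha}n^2\log m$, whereas tests based on the Lotka-Nagaev
or the Harris estimator reach only $e^{-O(n)}$. For these laws we also find the best
precision of a distribution-free lower confidence bound with error probability
$e^{-\lambda n^2}$.
\end{abstract}

\noindent\textit{Key words and phrases.} Galton-Watson process, large deviation,
Bahadur efficiency, Lotka-Nagaev estimator, concentration function, entropy, stable
distribution.

\smallskip
\noindent\textit{AMS 2020 subject classifications.} 60J80, 60F10, 62M02, 62G20.

\section{Introduction and Main Results}

\subsection{Motivation}

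Throughout, $(Z_n)_{n\ge0}$ denotes the generation sizes of a Galton-Watson process
with one ancestor, and $m$ is the mean of its offspring law $p$. When $1<m<\infty$,
the Lotka-Nagaev ratio $Z_{n+1}/Z_n$ converges to $m$ on survival. Its limit law under
finite variance goes back to Nagaev \cite{Na67}. Large deviation rates were obtained
by Athreya \cite{A94}, Ney and Vidyashankar \cite{NV03}, and Fleischmann and Wachtel
\cite{FW08}. He \cite{He} treated regularly varying tails with infinite variance. For
instance, if $p_0=0$, $P(Z_1>x)\sim x^{-\beta}L(x)$ with $1<\beta<2$ and $L$ slowly
varying, and $0<p_1<m^{1-\beta}$, he showed that
\begin{equation}\label{He}
P\Big(\frac{Z_{n+1}}{Z_n}\ge m+\epsilon\Big)\sim
c\,\epsilon^{-\beta}m^{-(\beta-1)n}L(m^n).
\end{equation}
Exponential inequalities, moderate deviations and confidence intervals are given in
\cite{BT08,DFG,FS}, under moment conditions on $p$. Controlled processes are treated
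in the recent work \cite{GMPV}.

Both \cite{FW08} and \cite{He} give Bahadur efficiency as a reason for studying such
probabilities. In Bahadur's theory a test is judged by how fast its P-value tends to
zero under the alternative. To speak of efficiency one therefore needs the best rate
over \emph{all} statistics. This rate is known for i.i.d.\ samples; see Bahadur
\cite{B67} and, for general null hypotheses, Ram and Ramdas \cite{RR}. Basawa
\cite{Ba80} considered parametric branching models. Distribution-free tests for the
mean of nonnegative i.i.d.\ observations are studied in \cite{ZD}. We know of no
earlier result on the best rate when only the generation sizes are seen and the
offspring law is unspecified.

This paper determines that rate for the hypothesis $m\le m_0$, which for $m_0=1$ says
that the process is not supercritical. The hypothesis contains every offspring law
with mean at most $m_0$, and the true law needs only a finite mean. The rate lives on
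the scale $n^2$, rather than on the scale $n$ of (\ref{He}), and it is given by an
entropy formula.

The proof has two main ingredients. One is an anti-concentration inequality for the
whole path, uniform over the hypothesis (Theorem \ref{path}). The other is a single
sub-probability which predicts the path almost as well as the unknown true law does
(Lemma \ref{code}). Several ideas are borrowed. The truncation argument is in the
manner of Fuk and Nagaev \cite{Na79}. The Fourier treatment of concentration functions
is that of Esseen and Hal\'asz \cite{Ha77}. The predictor is inspired by inverse
Littlewood-Offord theory \cite{TV09}. Bounding a P-value by a likelihood ratio is due
to Bahadur and Raghavachari \cite{BR72}, and dividing a predictive density by the
maximal null likelihood is the device of universal inference \cite{WRB}.

The assumptions and results are stated in Sections \ref{secBA} and \ref{secMR}.
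Section \ref{secPre} contains estimates for sums of i.i.d.\ variables and for their
entropy, and Section \ref{secPro} contains the proofs. The letters $c,C$ stand for
positive constants whose values are unimportant.

\subsection{Basic Assumptions}\label{secBA}

For a law $q=(q_t)_{t\ge0}$ on the nonnegative integers, write $m(q)$ for its mean,
$q^{*k}$ for its $k$th convolution power, and $P_q$ for the law of the corresponding
process. We observe $\Zn=(Z_0,\dots,Z_n)$. A path $z=(z_0,\dots,z_n)$ with $z_0=1$ has
probability
$$P_q(z)=\prod_{j<n}q^{*z_j}(z_{j+1}).$$
For $m_0>0$ the null hypothesis is
$$\cN(m_0)=\{q:\ m(q)\le m_0\}.$$
A \emph{P-value} for $\cN(m_0)$ is a function $L_n$ of $\Zn$ with values in $[0,1]$
such that $P_q(L_n\le u)\le u$ for all $q\in\cN(m_0)$ and $u\in[0,1]$. The level
attained by any test statistic has this property. The true law $p$ satisfies the first
of the following assumptions, and in some statements also the second.

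\medskip\noindent{\bf Assumption A:} $1<m=m(p)<\infty$.

\smallskip\noindent{\bf Assumption B:} $p$ belongs to the domain of attraction of an
$\alpha$-stable law, $1<\alpha\le2$. We then put $\kappa=1-1/\alpha$.

\medskip
``A.s.'' will mean $P_p$-almost surely on the survival event, and $o(\cdot)$ and
$O(\cdot)$ terms in a.s.\ statements may be random. We write $S_k$ for a sum of $k$
independent offspring numbers.

\begin{remark}
We use the following classical facts. Under Assumption A, the Seneta-Heyde theorem
\cite[Section I.10]{AN72} gives
\begin{equation}\label{SH}
Z_{j+1}/Z_j\to m,\qquad \log Z_j=j\log m+o(j)\qquad\text{a.s.}
\end{equation}
Suppose that Assumption B also holds. Then $Z_j/m^j$ has a finite positive limit
a.s., by the Kesten-Stigum theorem \cite[Section I.10]{AN72}. The inequality of von
Bahr and Esseen \cite{BE65} and Gnedenko's local limit theorem
\cite[Theorem 4.2.1]{IL71} give
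\begin{equation}\label{BE}
E|S_k-km|^r\le C_rk\quad(1\le r<\alpha),\qquad
\max_xp^{*k}(x)\le k^{-1/\alpha+o(1)}.
\end{equation}
Hence $E|Z_{j+1}-mZ_j|^r\le C_rm^j$. By the Borel-Cantelli lemma, for each
$\sigma>1/\alpha$,
\begin{equation}\label{fluct}
|Z_{j+1}-mZ_j|\le m^{\sigma j}\quad\text{for all large $j$, a.s.}
\end{equation}
\end{remark}

\subsection{Main Results}\label{secMR}

Let $h(k)=-\sum_xp^{*k}(x)\log p^{*k}(x)$ be the entropy of $S_k$, with $h(0)=0$.
Define
$$H_n=\sum_{j<n}h(\lfloor m^j\rfloor),\qquad D_n=\sum_{j<n}j\log m-H_n.$$

\begin{theorem}\label{main}
Let $m_0>0$.
\begin{enumerate}
\item[(i)] If $p$ satisfies Assumption A and $m>m_0$, then every sequence of P-values
for $\cN(m_0)$ satisfies $-\log L_n\le D_n+o(n^2)$ a.s.
\item[(ii)] There is a sequence of P-values $L_n^*$ for $\cN(m_0)$, depending only on
$m_0$, such that for every $p$ as in (i),
$$-\log L_n^*=D_n+o(n^2)\qquad\text{a.s.}$$
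\end{enumerate}
\end{theorem}

The statistic $L_n^*$ is defined in (\ref{Lstar}). The next result evaluates the rate
and compares it with what the two classical estimators can achieve.

\begin{corollary}\label{cor}
Let Assumption A hold and $0<m_0<m$.
\begin{enumerate}
\item[(i)] Under Assumption B,
$$\lim_{n\to\infty}\frac{-\log L_n^*}{n^2}=\frac{\alpha-1}{2\alpha}\log m
\qquad\text{a.s.}$$
For finite positive variance the limit is $\frac14\log m$.
\item[(ii)] If the P-values $L_n$ are functions of $(Z_{n-1},Z_n)$, or functions of
$(Z_0+\dots+Z_{n-1},Z_n)$, then $-\log L_n=O(n)$ a.s.
\end{enumerate}
Thus, under Assumption B, all tests based on the Lotka-Nagaev estimator or on the
Harris estimator $(Z_1+\dots+Z_n)/(Z_0+\dots+Z_{n-1})$ have Bahadur efficiency zero.
\end{corollary}

\begin{remark}
Moments do not determine $D_n$. For a finite-mean law attracted to a $1$-stable law,
Gnedenko's theorem gives $h(k)\sim\log k$, so $D_n=o(n^2)$. In contrast, give mass
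$i^{-2}y_i^{-1}$ to $y_i=2^{i!}$, $i\ge2$, and put the remaining mass at $2$. Again
all moments of order above one are infinite. For $y_i\le k<y_{i+1}$ write
$S_k=U+y_iN+V$, where $U$ and $V$ collect the summands below and above $y_i$. Then $V$
has bounded entropy, and
$$\Var(U+y_iN)\le mky_i,\qquad \Var U\le mk^{1+1/i},\qquad \Var N\le k/y_i.$$
By (\ref{maxent}) below, $h(k)-o(\log k)$ is bounded both by $\frac12\log(ky_i)$ and by
$\log k-\frac12\log y_i$, hence by their average $\frac34\log k$. So
$\liminf D_n/n^2\ge\frac18\log m$.
\end{remark}

We next let the distance from the hypothesis tend to zero. Call a sequence of
statistics $\lm=\lm(\Zn)$ a \emph{lower bound of exponent} $\lambda>0$ if
\begin{equation}\label{cover}
P_q(\lm>m(q))\le e^{-\lambda n^2}\qquad\text{for all offspring laws $q$ and all $n$.}
\end{equation}

\begin{theorem}\label{conf}
Let $\lambda>0$. Suppose that $p$ satisfies Assumptions A and B and that
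$\lambda<\frac\kappa2\log m$. Put
$$\theta=\kappa-\sqrt{2\kappa\lambda/\log m}\ \in(0,\kappa).$$
\begin{enumerate}
\item[(i)] Every lower bound of exponent $\lambda$ satisfies
$\lm\le m-m^{-\theta n+o(n)}$ a.s.
\item[(ii)] There is a lower bound of exponent $\lambda$, depending only on $\lambda$,
such that $\lm=m-m^{-\theta n+o(n)}$ a.s.\ for every such $p$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the assumptions of (\ref{He}), the estimator in (ii) still converges
exponentially fast. Its probability of overestimating the mean is at most
$e^{-\lambda n^2}$, whatever the offspring law. The range of $\lambda$ is sharp. If
$\lambda>\frac\kappa2\log m$, every lower bound of exponent $\lambda$ has
$\limsup\lm\le0$ a.s. To see this, apply Theorem \ref{main}(i) to the P-value that
equals $e^{-\lambda n^2}$ when $\lm>m_0$ and equals $1$ otherwise.
\end{remark}

\begin{remark}
The results are necessarily one-sided. Every law is a total variation limit of laws
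with arbitrarily large means, so the hypothesis $m\ge m_0$ cannot be tested without
further assumptions; compare \cite{BS56}. We obtain only the leading order of the
exponents, and we make no claim about the cost of computing the optimal procedures.
\end{remark}

The last result is the inequality behind Theorem \ref{main}(ii). It bounds the
probability of following a prescribed path that grows faster than the mean allows.

\begin{theorem}\label{path}
Let $m_0>0$ and $a>\max(1,m_0)$. There is $C=C(a,m_0)$ such that, for all $n\ge1$, all
$q\in\cN(m_0)$ and all positive integers $z_0,\dots,z_n$ with $z_{j+1}\ge az_j$,
$$\prod_{j<n}q^{*z_j}(z_{j+1})\le\exp\Big(-\frac{n^2}2\log a+Cn^{3/2}\Big).$$
The coefficient $\frac12\log a$ is best possible.
\end{theorem}

The mechanism is as follows. To exceed the mean, generation $j$ needs a family of size
about $z_j$. If such families are rare, generation $j$ is improbable. If they are not
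rare, many of them occur later and spread out the law of the later generations. Either
way the cost is about $a^{-(n-j)}$.

\section{Preliminaries}\label{secPre}

In Sections 2.1--2.3, $X,X',X_1,X_2,\dots$ are independent with law $q$, and
$S_k=X_1+\dots+X_k$. Put
$$v(y)=E[(X-X')^2;\,|X-X'|\le y],\qquad
Q_k(w)=\sup_xP(x\le S_{\lfloor k\rfloor}\le x+w)$$
for real $k,w,y\ge0$. Note that $Q_k(w)$ is nonincreasing in $k$. We write
$e(t)=e^{2\pi it}$, $\hat q(\xi)=E\,e(\xi X)$, and $\|t\|$ for the distance from $t$ to
$\mathbb Z$. Recall that $1-\cos2\pi t\ge8\|t\|^2$.

\subsection{A local Fuk-Nagaev inequality}

\begin{lemma}\label{jump}
Let $m(q)\le b$, $T\ge7$, $k\ge1$ and $x>0$. Let $y>0$ be the unique solution of
$y+kE[X\wedge y]=x$. If $y\ge4bT$ and $0\le w\le y/2$, then
$$P(|S_k-x|\le w)\le2e^{-T/18}
+4T^2\min\Big(1,\frac{k\,v(2Ty)}{y^2}\Big)Q_{k-1}(2w).$$
\end{lemma}

\begin{proof}
Put $u=y/T$, $Y=2Ty$, $\beta=P(u<X\le Y)$ and $\ell=kP(X>Y)$. The left side is at most
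$Q_{k-1}(2w)$, so we may assume that $kv(Y)\le u^2$. Since $P(X'\le2b)\ge1/2$ and
$u\ge4b$, we have $v(Y)\ge\beta u^2/4$. Hence
\begin{equation}\label{kbeta}
k\beta\le4T^2kv(Y)/y^2\le4 .
\end{equation}
For $u\le t\le Y$ let $U_t=\sum_{i\le k}X_i\wedge t$, and put $L=\max(\ell,T)$. Then
$$\Var U_t=\tfrac k2E(X\wedge t-X'\wedge t)^2\le\tfrac k2v(Y)+\ell t^2\le2Lt^2.$$
Bernstein's inequality gives
\begin{equation}\label{bern}
P(|U_t-EU_t|\ge Lt/2)\le2e^{-3L/52}\le2e^{-T/18}.
\end{equation}

Suppose that $\ell\ge T$. We have $EU_Y\ge x-y+\ell(Y-y)$. On $\{|S_k-x|\le w\}$ we
have $U_Y\le x+y/2$, and so $EU_Y-U_Y\ge\ell Y/2$. Thus (\ref{bern}) with $t=Y$ proves
the claim.

Suppose that $\ell<T$. By (\ref{kbeta}),
$$y\le x-EU_u\le y+y(k\beta+\ell)\le(T+5)y.$$
If $|S_k-x|\le w$ and $|U_u-EU_u|<y/2$, it follows that
$$0<S_k-U_u=\sum_{i\le k}(X_i-u)^+<(T+6)y,$$
so some $X_i$ lies in $(u,Y]$. For each $i$, the probability that $X_i\in(u,Y]$ and
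$|S_k-x|\le w$ is at most $\beta Q_{k-1}(2w)$. Now use (\ref{kbeta}), and (\ref{bern})
with $t=u$.
\end{proof}

\subsection{Concentration on many scales}

\begin{lemma}\label{multi}
Let $A\ge2$, $0<w\le y_1$, and $y_{i+1}\ge Ay_i$ for $1\le i<s$. If $k$ is an integer
with $k\,v(y_i)\ge sA^3y_i^2$ for all $i\le s$, then $Q_k(w)\le14(5/A)^s$.
\end{lemma}

\begin{proof}
Esseen's inequality \cite[Lemma 1.16]{P95} gives
$$Q_k(w)\le7w\int_{-1/w}^{1/w}|\hat q(\xi)|^k\,d\xi .$$
Let $V_1,\dots,V_s$ be independent, with
$P(V_i=t)=t^2P(|X-X'|=t)/v(y_i)$ for $1\le t\le y_i$. Let
$\rho_i(\xi)=\|\xi V_i\|/V_i$, the distance from $\xi$ to $V_i^{-1}\mathbb Z$. For each
$i$,
$$1-|\hat q(\xi)|^2\ge8E\|\xi(X-X')\|^2\ge8v(y_i)E\rho_i(\xi)^2.$$
Average over $i$ and use $|\hat q|^k\le\exp(-\frac k2(1-|\hat q|^2))$. By Jensen's
inequality,
$$|\hat q(\xi)|^k\le E\prod_{i\le s}e^{-4A^3y_i^2\rho_i(\xi)^2}
\le E\prod_{i\le s}\big(1_{F_i}(\xi)+A^{-1}\big),$$
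where $F_i=\{\xi:\rho_i(\xi)\le1/(Ay_i)\}$.

The set $F_i$ is a union of intervals of length $2/(Ay_i)$ whose centres are at least
$1/y_i$ apart. An interval of length $L\ge2/y_i$ meets at most $Ly_i+2\le2Ly_i$ of
them, and these have total length at most $4L/A$. Moreover $2/w\ge2/y_i$ for all $i$,
and $2/(Ay_i)\ge2/y_{i'}$ for $i'>i$. By induction, for every
$I\subset\{1,\dots,s\}$, the set $[-1/w,1/w]\cap\bigcap_{i\in I}F_i$ has measure at
most $(2/w)(4/A)^{|I|}$. Expanding the product and integrating completes the proof.
\end{proof}

The next lemma balances the cost of a large family against its effect on later
generations.

\begin{lemma}\label{balance}
Let $a>1$. Let $k_j,y_j,w_j$, $0\le j<n$, be positive numbers such that
$k_{j+1}\ge ak_j$ and both $(y_j)$ and $(w_j)$ are nondecreasing. Put
$$g_j=\min\Big(1,\frac{k_jv(y_j)}{y_j^2}\Big),\qquad
d_i=\min\Big(1,\log_a\frac{y_{i+1}}{y_i}\Big),\qquad \cJ=\{j:y_j\ge w_j\}.$$
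Then, with $C$ depending only on $a$,
$$\prod_{j\in\cJ}g_jQ_{k_j}(w_j)\le a^{-\Sigma+Cn^{3/2}},\qquad
\Sigma=\sum_{0\le i<j<n}d_i1_{\{y_i\ge w_j\}}.$$
\end{lemma}

\begin{proof}
We may assume that $n$ is large and that $g_i>0$ for $i\in\cJ$. Put
$f_i=-\log_ag_i$, $B=\lceil\sqrt n\rceil$ and $A=a^B\ge2n$. Note that $i<j$ and
$y_i\ge w_j$ imply $i,j\in\cJ$. Say that $i$ is \emph{active at} $j$ if $y_i\ge w_j$
and $j-i\ge f_i+4B$. In that case
$$k_jv(y_i)\ge a^{j-i}g_iy_i^2\ge A^4y_i^2 .$$
Since $v(y)\le y^2$, this forces $k_j\ge1$, and so
$\lfloor k_j\rfloor v(y_i)\ge nA^3y_i^2$.

Fix $j$, and let $\Sigma_j$ be the sum of $d_i$ over the indices active at $j$. Select
the first active index, then the first active index whose $y_i$ is at least $A$ times
larger, and so on. Let $s$ be the number selected. The intervals
$[\log_ay_i,\log_ay_i+d_i)$ of the active indices are disjoint, and they are covered by
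$s$ intervals of length $B+1$. Hence $s\ge\Sigma_j/(B+1)$. By Lemma \ref{multi} and
$\Sigma_j\le n$,
$$-\log_aQ_{k_j}(w_j)\ge\Sigma_j\frac{B-\log_a5}{B+1}-\log_a14
\ge\Sigma_j-C\sqrt n .$$
For each $i$, at most $f_i+4B$ indices $j>i$ satisfy $j-i<f_i+4B$. Since $d_i\le1$,
$$\sum_{j\in\cJ}\Sigma_j\ge\Sigma-\sum_{i\in\cJ}f_i-4nB.$$
The factors $g_i=a^{-f_i}$ cancel the sum of the $f_i$, and the lemma follows.
\end{proof}

We shall combine Lemmas \ref{jump} and \ref{balance} through the following elementary
inequality, valid for at most $n$ factors and $\eta,u_j\ge0$:
\begin{equation}\label{tele}
\prod_j\min(1,\eta+u_j)\le n\eta+\prod_ju_j .
\end{equation}

\subsection{Least favourable laws}

For $0<\mu\le1/4$, let $q^\mu$ be the law with mean $\mu$ and
$q^\mu_t=c_\mu t^{-2}\log^{-2}(t+1)$ for $t\ge1$. Its mass at $0$ is at least $3/4$.

\begin{lemma}\label{least}
(i) For integers $k\ge1$ and $x\ge4\mu k$, we have
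$(q^\mu)^{*k}(x)\ge\frac12kq^\mu_x$.

(ii) Let $m>1$ and $1<\nu<2$. There are $c>0$ and $k_0$ with the following property.
For every $\epsilon\in(0,1/2]$ there is a law $q$ with mean $m-\epsilon$, $q_0\ge1/4$
and $q_t\ge ct^{-3}$ for $t\ge1$, such that for all integers $k\ge k_0$ and $x$ with
$|x-km|\le k^{1/\nu}/4$,
$$q^{*k}(x)\ge\frac c{\Delta\log^2\Delta},\qquad \Delta=k^{1/\nu}+\epsilon k.$$
\end{lemma}

\begin{proof}
(i) The $k$ events $\{S_k=x,\ X_i>x/2\}$ are disjoint. Since $q_t^\mu$ decreases for
$t\ge1$, each has probability at least $q^\mu_xP(S_{k-1}<x/2)$. This is at least
$q_x^\mu/2$ by Markov's inequality.

(ii) Give each $t\ge1$ the weight
$c_1(t^{-1-\nu}+\epsilon t^{-2}\log^{-2}(t+1))$, with $c_1=c_1(\nu)$ so small that
these weights have first moment at most $1/4$. Add a mass, at most $1/2$, at
$\lceil2m\rceil$ to make the mean $m-\epsilon$. Put the remaining mass at $0$.

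Let $y=\eta\Delta$, where $\eta<1/8$ is a small constant to be chosen, and let
$k\ge k_0(\eta)$. No constant below depends on $\epsilon$. Since $k\le\Delta^\nu$ and
$\epsilon k\le\Delta$,
$$kP(X>y)\le Ck(y^{-\nu}+\epsilon/y)\le C_\eta .$$
So the event $F=\{X_1,\dots,X_{k-1}\le y\}$ has probability at least $c_\eta$. Put
$G=km-E[S_{k-1}\mid F]$. From
$m(q)-E[X\mid X\le y]=E[X-m(q);X>y]/P(X\le y)$ we get
$$\epsilon k+cky^{1-\nu}\le G\le m+Ck(y^{1-\nu}+\epsilon)\le C_\eta\Delta,$$
where $c$ does not depend on $\eta$. Either $\epsilon k\ge\Delta/2$, or
$k\ge(\Delta/2)^\nu$ and then $ky^{1-\nu}\ge2^{-\nu}\eta^{1-\nu}\Delta$. Hence
$G\ge\Delta/2$ if $\eta$ is small. Also, for small $\eta$,
$$\Var(S_{k-1}\mid F)\le Ck(y^{2-\nu}+\epsilon y)
\le C(\eta^{2-\nu}+\eta)\Delta^2\le\Delta^2/128 .$$
Fix such an $\eta$. By Chebyshev's inequality, given $F$ we have
$\Delta/8\le x-S_{k-1}\le C\Delta$ with probability at least $1/2$. The $k$ events
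``$S_k=x$ and $X_i$ is the only summand above $y$'' are disjoint, and $y<\Delta/8$.
Therefore
$$q^{*k}(x)\ge ck\min_{1\le t\le C\Delta}q_t
\ge c\,\frac{k\Delta^{-\nu}+\epsilon k/\Delta}{\Delta\log^2\Delta}.$$
The numerator is at least $1/4$, because one of $k^{1/\nu}$ and $\epsilon k$ is at
least $\Delta/2$.
\end{proof}

\subsection{Entropy}

We return to the true law $p$. Adding an independent summand does not decrease
entropy, so $h$ is nondecreasing. For an integer-valued $Y$ and an integer $x_0$,
Gibbs' inequality with weights proportional to $\exp(-|x-x_0|/(1+E|Y-x_0|))$ bounds the
entropy of $Y$:
\begin{equation}\label{maxent}
\operatorname{Ent}(Y)\le\log(1+E|Y-x_0|)+3 .
\end{equation}
In particular $h(k)\le\log(1+mk)+3$. By Jensen's inequality,
\begin{equation}\label{renyi}
e^{-h(k)}\le\sum_xp^{*k}(x)^2\le\max_xp^{*k}(x).
\end{equation}
Under Assumption B, these two bounds and (\ref{BE}) give
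\begin{equation}\label{hstable}
h(k)\sim\alpha^{-1}\log k,\qquad H_n\sim\frac{n^2}{2\alpha}\log m .
\end{equation}

\begin{lemma}\label{aep}
Let Assumption A hold, and let $K_n\ge1$ be integers with $\log K_n=o(n)$. Then a.s.
$$\sum_{j<n}h(K_nZ_j)=H_n+o(n^2),\qquad -\log P_p(\Zn)=H_n+o(n^2).$$
\end{lemma}

\begin{proof}
Put $h_j=h(\lfloor m^j\rfloor)$ for $j\in\mathbb Z$, and $d=\lceil\eta n\rceil$ with
$0<\eta<1$. By (\ref{SH}), a.s.\ for large $n$ we have
$h_{j-d}\le h(K_nZ_j)\le h_{j+d}$ for all $j<n$. The sums of these two bounds over
$j<n$ differ from $H_n$ by at most $d\,h_{n+d}\le C\eta n^2$. This proves the first
claim.

Let $I_j=-\log p^{*Z_j}(Z_{j+1})$. Its conditional mean given $\mathbf Z_j$ is
$h(Z_j)$. Splitting according to whether $Z_{j+1}\ge e^{t/2}$, we get for $t>0$
$$P(I_j>t)\le m^{j+1}e^{-t/2}+(e^{t/2}+1)e^{-t}.$$
So $EI_j^2\le C(j+1)^2$, and the martingale $\sum_j(I_j-h(Z_j))/(j+1)^2$ is bounded in
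$L^2$. Kronecker's lemma gives $\sum_{j<n}(I_j-h(Z_j))=o(n^2)$ a.s. The second claim
now follows from the first with $K_n=1$.
\end{proof}

\section{Proofs}\label{secPro}

\subsection{Proof of Theorem \ref{path}}

We may assume that $n$ is large. Put $T=n^3$ and $j_0=\lceil\sqrt n\rceil$. For
$j_0\le j<n$, apply Lemma \ref{jump} with $b=m_0$, $k=z_j$, $x=z_{j+1}$ and $w=0$. The
solution $y$ satisfies
$$(1-m_0/a)z_{j+1}\le y\le z_{j+1}.$$
Since $z_{j+1}\ge a^{\sqrt n}$, the condition $y\ge4m_0T$ holds. Take $k_j=z_j/2$,
$y_j=2Tz_{j+1}$ and $w_j=1$. In the notation of Lemma \ref{balance},
$$q^{*z_j}(z_{j+1})\le2e^{-T/18}+CT^4g_jQ_{k_j}(1).$$
Apply that lemma to the indices $j_0,\dots,n-1$. All of them lie in $\cJ$ and every
$d_i$ equals $1$, so $\Sigma=\binom{n-j_0}2$. By (\ref{tele}),
$$\prod_{j<n}q^{*z_j}(z_{j+1})\le2ne^{-n^3/18}
+(CT^4)^na^{-\binom{n-j_0}2+Cn^{3/2}},$$
which is the required bound.

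For sharpness take $z_0=1$, $z_{j+1}=\lceil az_j\rceil$ and $q=q^\mu$ with
$\mu=\min(m_0,1/4)$. By Lemma \ref{least}(i), the product is at least
$\exp(-\frac{n^2}2\log a-O(n\log n))$. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

We first construct the predictor. It looks for pairs $(\xi,\phi)$ such that
$\xi Z_{j+1}-\phi Z_j$ stays close to an integer over many consecutive generations.
Put
\begin{equation}\label{KN}
K=2^{\lceil n^{3/4}\rceil},\qquad s=\lceil n^{1/3}\rceil,\qquad N=K^s.
\end{equation}
Thus $\log K=o(n)$ and $\log N\asymp n^{13/12}$. A \emph{key} is an array
$\omega=(\xi_{il},\phi_{il})_{1\le i,l\le s}$ of pairs in $[0,1)^2$. For
$K^{i-1}\le k<K^i$ with $i\le s$, and $r\in\{1,2,3\}$, define
$$B_k(\omega,r)=\big\{x\in\{0,\dots,N-1\}:\
\|\xi_{il}x-\phi_{il}k\|\le rK^{-2}\text{ for all }l\le s\big\}.$$
For $k=0$ or $k\ge N$ let $B_k(\omega,r)$ be empty. Let $\Omega_n$ be the set of keys
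whose coordinates are all multiples of $N^{-2}$. Then
$\log|\Omega_n|=4s^2\log N=O(n^{7/4})$. With the convention $0/0=0$, define
$$M_n(z)=\frac1{|\Omega_n|}\sum_{\omega\in\Omega_n}\prod_{j<n}
\frac{1\{z_{j+1}\in B_{z_j}(\omega,2)\}}{|B_{z_j}(\omega,2)|}.$$
This function does not depend on $p$, and its sum over all paths is at most $1$.

\begin{lemma}\label{code}
For every $p$ satisfying Assumption A, $-\log M_n(\Zn)\le H_n+o(n^2)$ a.s.
\end{lemma}

\begin{proof}
Let $n$ be large. Write $\hat p(\xi)=|\hat p(\xi)|e(\phi(\xi))$ with
$\phi(\xi)\in[0,1)$, and put
$$\Lambda_i=\{\xi\in[0,1):\ |\hat p(\xi)|\ge1-K^{-i-5}\},\qquad 1\le i\le s.$$

\emph{Step 1: the size of $\Lambda_i$.} By (\ref{renyi}) and Parseval's identity,
$$e^{-h(K^{i+6})}\le\int_0^1|\hat p(\xi)|^{2K^{i+6}}d\xi\le|\Lambda_i|+e^{-2K}.$$
Also $h(K^{i+6})\le(s+6)\log K+C\le K$. Hence, for $K^{i-1}\le k<K^i$,
\begin{equation}\label{Lam}
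|\Lambda_i|^{-1}\le2e^{h(K^{i+6})}\le2e^{h(K^7k)}.
\end{equation}
Choose a random key $\omega$, independent of the process, as follows. The $\xi_{il}$
are independent, $\xi_{il}$ is uniform on $\Lambda_i$, and
$\phi_{il}=\phi(\xi_{il})$. In the next two steps we fix $i$ and
$K^{i-1}\le k<K^i$.

\smallskip
\emph{Step 2: $S_k$ satisfies the constraints.} For $\xi\in\Lambda_i$,
$$8E\|\xi S_k-\phi(\xi)k\|^2\le1-|\hat p(\xi)|^k\le K^{-5}.$$
By Markov's inequality,
\begin{equation}\label{pass}
P(\|\xi S_k-\phi(\xi)k\|>K^{-2})\le K^{-1}.
\end{equation}

\emph{Step 3: few integers satisfy them.} Let $\xi$ be uniform on $\Lambda_i$, and put
$$g(x)=P(\|\xi x-\phi(\xi)k\|\le3K^{-2}).$$
With $R=6K$, consider the Fej\'er polynomial
$$F(t)=\Big|\frac1R\sum_{u=0}^{R-1}e(ut)\Big|^2=\sum_{|u|<R}c_ue(ut).$$
Here $c_u\ge0$, $\sum_uc_u=1$ and $c_0=1/R$. Moreover $F(t)\ge4/\pi^2>1/3$ for
$\|t\|\le1/(2R)$, and $3K^{-2}\le1/(2R)$. So, with
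$G_u(y)=E\,e(\xi y-u\phi(\xi)k)$,
$$g(x)\le3EF(\xi x-\phi(\xi)k)\le\frac1{2K}+3\sum_{u\ne0}c_u|G_u(ux)|.$$
If $g(x)>1/K$, the Cauchy-Schwarz inequality gives
$\sum_{u\ne0}c_u|G_u(ux)|^2>1/(36K^2)$. By Parseval's identity,
$\sum_{y\in\mathbb Z}|G_u(y)|^2=|\Lambda_i|^{-1}$ for each $u$. Summing over $x$, we
see that at most $36K^2/|\Lambda_i|$ integers have $g(x)>1/K$. With (\ref{Lam}) this
yields
\begin{equation}\label{size}
E|B_k(\omega,3)|=\sum_{x<N}g(x)^s\le\frac{36K^2}{|\Lambda_i|}+NK^{-s}
\le74K^2e^{h(K^7k)}.
\end{equation}

\emph{Step 4: conclusion.} By (\ref{pass}), (\ref{size}) and Markov's inequality, the
following holds outside an event of probability $n(s+1)/K$. For every $j<n$ such that
$1\le Z_j<N$ and $Z_{j+1}<N$,
\begin{equation}\label{good}
Z_{j+1}\in B_{Z_j}(\omega,1),\qquad |B_{Z_j}(\omega,3)|\le74K^3e^{h(K^7Z_j)}.
\end{equation}
These error probabilities are summable in $n$. By (\ref{SH}), a.s.\ for large $n$ we
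have $1\le Z_j<N$ for all $j\le n$. Hence a.s., for all large $n$, some key $\omega$
satisfies (\ref{good}) for all $j<n$.

Round its coordinates down to obtain $\omega'\in\Omega_n$. For $x,k<N$ this changes
$\xi_{il}x-\phi_{il}k$ by at most $2/N\le K^{-2}$. So
$B_k(\omega,1)\subset B_k(\omega',2)\subset B_k(\omega,3)$. Keeping only the term
$\omega'$ in $M_n$, we get
$$-\log M_n(\Zn)\le\log|\Omega_n|+n\log(74K^3)+\sum_{j<n}h(K^7Z_j).$$
By Lemma \ref{aep}, the right side is $H_n+o(n^2)$.
\end{proof}

\noindent{\bf Proof of (i) in Theorem \ref{main}:}
Let $q=q^\mu$ with $\mu=\min(m_0,1/4)$, so that $q\in\cN(m_0)$. This law has full
support. By (\ref{SH}) and Lemma \ref{least}(i), a.s.
$$-\log q^{*Z_j}(Z_{j+1})\le2\log Z_{j+1}-\log Z_j+O(\log j)=j\log m+o(j).$$
Together with Lemma \ref{aep}, this gives
\begin{equation}\label{LR}
\log\frac{P_p(\Zn)}{P_q(\Zn)}\le D_n+o(n^2)\qquad\text{a.s.}
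\end{equation}
Since $L_n$ is a P-value,
$$E_p\Big[\frac{P_q(\Zn)}{P_p(\Zn)}L_n^{-1+1/n}\Big]\le E_qL_n^{-1+1/n}
\le\int_0^1u^{-1+1/n}du=n.$$
By Markov's inequality and the Borel-Cantelli lemma, the variable in brackets is
a.s.\ at most $n^3$ for large $n$. Thus
$$(1-1/n)(-\log L_n)\le D_n+o(n^2).$$
As $D_n=O(n^2)$, the claim follows. \qed

\medskip\noindent{\bf Proof of (ii) in Theorem \ref{main}:}
Define
\begin{equation}\label{Lstar}
L_n^*=\min\Big(1,\ \frac{\sup_{q\in\cN(m_0)}P_q(\Zn)}{M_n(\Zn)}\Big),
\end{equation}
with $L_n^*=1$ when $M_n(\Zn)=0$. Let $q\in\cN(m_0)$ and $u<1$. Every path $z$ on which
$L_n^*\le u$ satisfies $P_q(z)\le uM_n(z)$. Summing over these paths shows that $L_n^*$
is a P-value.

Let $\max(1,m_0)<a<m$. By (\ref{SH}), a.s.\ there is $j_0$ such that
$Z_{j+1}\ge aZ_j$ for all $j\ge j_0$. Theorem \ref{path}, applied to
$Z_{j_0},\dots,Z_n$, gives
$$\log\sup_{q\in\cN(m_0)}P_q(\Zn)\le-\frac{(n-j_0)^2}2\log a+Cn^{3/2}.$$
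Let $a\uparrow m$ along a sequence and use Lemma \ref{code}. We obtain
$$-\log L_n^*\ge\frac{n^2}2\log m-H_n-o(n^2)=D_n-o(n^2)\qquad\text{a.s.}$$
The opposite inequality is (i). \qed

\medskip\noindent{\bf Proof of Corollary \ref{cor}:}
Part (i) follows from Theorem \ref{main} and (\ref{hstable}). For (ii), take $q=q^\mu$
with $\mu=\min(m_0,1/4,(m-1)/8)$. In the first case put $k=Z_{n-1}$, and in the second
put $k=Z_0+\dots+Z_{n-1}-(n-1)$. The path $z=(1,\dots,1,k,Z_n)$ gives the same value of
$L_n$ as the observed path. Since $L_n$ is a P-value, it follows that
$$L_n\ge P_q(z)=q_1^{n-2}\,q_k\,q^{*k}(Z_n).$$
By (\ref{SH}), $Z_n/k$ tends a.s.\ to $m$ in the first case and to $m-1$ in the second.
So Lemma \ref{least}(i) applies for large $n$, and $L_n\ge e^{-O(n)}$. \qed

\subsection{Proof of Theorem \ref{conf}}

For $\rho>1$, $\sigma>0$ and $K\ge1$, let the \emph{tube} $\cT(\rho,\sigma,K)$ be the
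set of paths $(z_0,\dots,z_n)$ such that
$$\rho^j/K\le z_j\le K\rho^j,\qquad |z_{j+1}-\rho z_j|\le K\rho^{\sigma j},
\qquad 0\le j<n.$$

\begin{lemma}\label{tube}
Fix $m>1$ and $0<\sigma<1$. Let $K=K_n\ge n^3$ with $\log K=o(n)$. Uniformly over
$\epsilon\in(0,1]$ and $q\in\cN(m-\epsilon)$,
$$\log P_q(\Zn\in\cT(m,\sigma,K))\le
-\sum_{j<n}\log^+\big(\epsilon m^{(1-\sigma)j}\big)+o(n^2).$$
\end{lemma}

\begin{proof}
In this proof $X$ and $S_k$ refer to $q$, and $n$ is large. For real $k>0$ let $y(k)$
solve $y+kE[X\wedge y]=mk$, that is,
$$\frac y{m-E[X\wedge y]}=k.$$
Then $y(k)$ is increasing, $y(k)/k$ is nonincreasing, and $\epsilon k\le y(k)\le mk$.
Put $T=n^3$. In Lemma \ref{balance} take $a=m$ and
$$k_j=\frac{m^j}{2K},\qquad y_j=2TK\,y(m^j),\qquad w_j=K^6m^{\sigma j}.$$

Let $j\in\cJ$, and let $k$ be an integer in $[m^j/K,Km^j]$. Then
$y(m^j)/K\le y(k)\le Ky(m^j)$. Hence
$$2Ty(k)\le y_j,\qquad y(k)\ge\frac{y_j}{2K^3}\ge\frac12K^3m^{\sigma j}.$$
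So Lemma \ref{jump} applies with $b=m$, $x=mk$ and $w=Km^{\sigma j}$. Since
$k\le2K^2k_j$ and $k-1\ge\lfloor k_j\rfloor$, it gives
$$P(|S_k-mk|\le Km^{\sigma j})\le2e^{-T/18}+32K^{10}g_jQ_{k_j}(w_j).$$
By the Markov property, (\ref{tele}) and Lemma \ref{balance},
$$P_q(\Zn\in\cT(m,\sigma,K))\le2ne^{-n^3/18}+(32K^{10})^nm^{-\Sigma+Cn^{3/2}}.$$

It remains to bound $\Sigma$. Since $y_{i+1}\le my_i$, we have
$d_i=\log_m(y_{i+1}/y_i)$. For $j\in\cJ$ let $i^*\le j$ be the first index with
$y_{i^*}\ge w_j$. We have $i^*\ge1$, because $y_0\le2mK^2<w_j$. Thus
$y_{i^*}<mw_j$, and
$$\sum_{i<j}d_i1_{\{y_i\ge w_j\}}=\log_m\frac{y_j}{y_{i^*}}
\ge\log_m\frac{y_j}{w_j}-1.$$
Finally $y_j/w_j\ge K^{-6}\epsilon m^{(1-\sigma)j}$ for every $j$. Therefore
$$\Sigma\ge\sum_{j<n}\log_m^+\big(\epsilon m^{(1-\sigma)j}\big)-n(1+6\log_mK),$$
and the lemma follows.
\end{proof}

For $0<\theta'<\kappa'$ put
$$\Phi(\kappa',\theta')=\log m\int_0^1(\kappa't-\theta')^+dt
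=\frac{(\kappa'-\theta')^2}{2\kappa'}\log m .$$
This function is continuous and strictly decreasing in $\theta'$, and
$\Phi(\kappa,\theta)=\lambda$.

\medskip\noindent{\bf Proof of (i) in Theorem \ref{conf}:}
Fix $\theta'\in(\theta,\kappa)$ and $1<\nu<\alpha$, and put
$\epsilon_n=m^{-\theta'n}$. For large $n$, let $q^{(n)}$ be the law of Lemma
\ref{least}(ii) with $\epsilon=\epsilon_n$. By (\ref{fluct}), a.s.\
$|Z_{j+1}-mZ_j|\le Z_j^{1/\nu}/4$ and $Z_j\ge k_0$ for all large $j$. The finitely many
other transitions have $q^{(n)}$-probabilities bounded below uniformly in $n$, since
$(q^{(n)})^{*k}(x)\ge4^{-k}cx^{-3}$ for $k,x\ge1$. Hence a.s.
\begin{align*}
-\log P_{q^{(n)}}(\Zn)&\le\sum_{j<n}\log(Z_j^{1/\nu}+\epsilon_nZ_j)+O(n\log n)\\
&=n^2\log m\int_0^1\max(t/\nu,\,t-\theta')\,dt+o(n^2).
\end{align*}
By Lemma \ref{aep} and (\ref{hstable}), $-\log P_p(\Zn)\sim\frac{n^2}{2\alpha}\log m$.
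As $\nu\uparrow\alpha$, the difference of these two coefficients of $n^2$ tends to
$\Phi(\kappa,\theta')<\lambda$. We can therefore fix $\nu$ and $\lambda'<\lambda$ such
that the event
$$F_n=\{P_p(\Zn)\le e^{\lambda'n^2}P_{q^{(n)}}(\Zn)\}$$
occurs a.s.\ for all large $n$. Since $m(q^{(n)})=m-\epsilon_n$, (\ref{cover}) gives
$$P_p(F_n\cap\{\lm>m-\epsilon_n\})\le e^{-(\lambda-\lambda')n^2}.$$
By the Borel-Cantelli lemma, a.s.\ $\lm\le m-m^{-\theta'n}$ for large $n$. Now let
$\theta'\downarrow\theta$. \qed

\medskip\noindent{\bf Proof of (ii) in Theorem \ref{conf}:}
Take $K$ and $N$ from (\ref{KN}). Let $\mathfrak T_n$ be the family of tubes
$\cT(\rho,\sigma,K)$ with $\rho\in N^{-1}\mathbb Z\cap(1,N]$ and
$\sigma\in\{1/n,2/n,\dots,1\}$. It has at most $nN^2$ members. Put
$$\delta_n=e^{-\lambda n^2}/(nN^2)=e^{-\lambda n^2-o(n^2)}.$$
Define $\lm$ as the supremum of those $m_0\in(0,N]$ for which some
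$\cT\in\mathfrak T_n$ satisfies
$$\Zn\in\cT\qquad\text{and}\qquad\sup_{q\in\cN(m_0)}\sum_{z\in\cT}P_q(z)\le\delta_n,$$
with $\sup\emptyset=0$. If $\lm>m(q)$, the observed path lies in a member of
$\mathfrak T_n$ of $P_q$-probability at most $\delta_n$. A union bound gives
(\ref{cover}).

Now fix $\theta'\in(0,\theta)$. Choose $\sigma>1/\alpha$ so close to $1/\alpha$ that
$1-\sigma>\theta'$ and $\Phi(1-\sigma,\theta')>\lambda$. Choose grid points
$\rho_n,\sigma_n$ with $|\rho_n-m|\le1/N$ and $|\sigma_n-\sigma|\le1/n$. Uniformly in
$j\le n$, the ratios $\rho_n^j/m^j$ and $\rho_n^{\sigma_nj}/m^{\sigma j}$ are bounded
away from $0$ and $\infty$. Also $K^2m^n/N\to0$. Hence, for large $n$,
$$\cT(m,\sigma,\sqrt K)\subset\cT(\rho_n,\sigma_n,K)\subset\cT(m,\sigma,K^2).$$
By (\ref{fluct}) and the Kesten-Stigum theorem, a.s.\ $\Zn$ lies in the first of these
tubes for large $n$. By Lemma \ref{tube}, uniformly over
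$q\in\cN(m-m^{-\theta'n})$, the third has $P_q$-probability at most
$$\exp\big(-\Phi(1-\sigma,\theta')n^2+o(n^2)\big),$$
which is less than $\delta_n$ for large $n$. Thus a.s.\ $\lm\ge m-m^{-\theta'n}$ for
large $n$. Letting $\theta'\uparrow\theta$ and using (i) completes the proof. \qed

\end{document}
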